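# A short proof of the rainbow cycle theorem for plane spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner, Kleist, Mütze and Sering proved that the flip graph of plane spanning trees on any $n\ge4$ points in general position has, for every $1\le r\le 2\lfloor (n-1)/2\rfloor$, a cycle along which each edge enters exactly $r$ times. We give a short, self-contained proof of the full theorem. A symmetric ordering of the flips removes the geometric case analysis, and the bipartition of a tree replaces the case-by-case comparison of trees. We also give a short proof of their theorem on triangulations.

## 1. Introduction

Let $X$ be a set of $n$ points in the plane, no three collinear. The vertices of the *flip graph* $G_X$ are the plane (non-crossing, straight-line) spanning trees on $X$. Two trees are adjacent if they differ by a *flip*, in which one edge leaves and another *enters*. An *$r$-rainbow cycle* is a closed walk with no repeated tree along which each of the $\binom n2$ edges enters exactly $r$ times.

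**Theorem 1** ([1, Theorem 2]). *If $n\ge3$, then $G_X$ has a 1-rainbow cycle. If $n\ge4$, then $G_X$ has an $r$-rainbow cycle for every $1\le r\le 2\lfloor (n-1)/2\rfloor$.*

### Previous work

Felsner, Kleist, Mütze and Sering [1] introduced rainbow cycles and studied them in five families of flip graphs. We take Theorem 1 as their main theorem: it has the longest proof, and it is the only one that covers arbitrary point sets and unbounded $r$. Their theorem on triangulations is reproved in Section 7. We do not treat their results on matchings, permutations and subsets.

Later work has extended the results on triangulations [2, 3], permutations [3] and matchings [4]. To my knowledge, the proof in [1] is still the only proof of Theorem 1.

### What is new

We keep the starting ideas of [1]: walk from star to star along edge-disjoint Hamilton cycles, avoid repeated stars by exchanging two flips, and use a 1-rainbow construction to change the parity of $r$. Most of the work in [1] goes into showing that the resulting trees are plane and distinct. Three changes remove nearly all of that work.

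1. **One symmetric path between any two stars.** In [1] there are two such paths, chosen according to left and right turns, and the Hamilton cycles are fitted to the convex hull and oriented along it. The detours around stars then need a crossing analysis, a classification into three types, and an extra argument for $n=6$. With our ordering, a detour just attaches two leaves of a star to their cyclic successors. It is automatically plane, and *every* closed trail on $X$ yields a cycle in $G_X$ when $n\ge6$.

2. **Colour classes.** For odd $r$, the proof in [1] inserts a second cycle and excludes repeated trees in nine cases. We instead shorten the cycle for $r+1$. One observation about the bipartitions of the trees excludes all repetitions.

3. **Small cases.** For $n=4,5$, the proof in [1] exhibits eleven cycles with $r\ge2$ on five point configurations. We use two short lists that work for all configurations.

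No result from the references is used without proof.

**Notation.** We write $xy$ for the edge $\{x,y\}$ and $S_i$ for the spanning star with centre $i$. The *colour classes* of a tree are the two sides of its unique bipartition.

## 2. From star to star

Let $n\ge 3$. For distinct $i,j\in X$, let $L(i,j)$ be the list of points $p$ strictly to the left of the directed line from $i$ to $j$, sorted by increasing angle $\angle jip$. Let
$$p_1,\dots,p_{n-2}\quad\text{be } L(i,j)\text{ followed by the reverse of }L(j,i).$$
For $1\le t\le n-2$, put
$$B_t=\{jp_1,\dots,jp_t\}\cup\{ip_t,\dots,ip_{n-2}\}.$$
This is a spanning tree in which $\{i,j\}$ is a colour class. The points $i$ and $j$ have degrees $n-1-t$ and $t$, and their common neighbour is $p_t$.

**Lemma 2.** *The sequence $P(i,j)=(S_i,B_1,\dots,B_{n-2},S_j)$ is a path in $G_X$. The edges that enter along it are the edges at $j$, once each. Its reverse is $P(j,i)$.*

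*Proof.* To see that $B_t$ is plane, consider $jp_a$ and $ip_b$ with $a<b$. They do not cross if $p_a$ and $p_b$ are on opposite sides of the line $ij$. If both points are in $L(i,j)$, then $j$ and $p_a$ lie strictly on the same side of the line $ip_b$, so again there is no crossing. The case of $L(j,i)$ is symmetric.

Consecutive trees differ by a flip, and the entering edges are $jp_1,\dots,jp_{n-2},ji$. The trees $B_t$ are distinct and, unlike the two stars, do not contain $ij$. Exchanging $i$ and $j$ reverses the list of points, and hence the path. ∎

We call the $B_t$ the *inner trees* of $P(i,j)$.

## 3. The case $r=1$

Give a vertex of the convex hull the label $1$. Label the other points $2,\dots,n$ counterclockwise around it, so that $12$ and $1n$ are hull edges. As in [1], we pass through the trees
$$T_c=\{cx:x<c\}\cup\{1x:x>c\}\qquad(2\le c\le n).$$
Thus $T_2=S_1$ and $T_n=S_n$.

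For $2\le c<n$, form $P(c,c+1)$ on the point set $\{1,\dots,c+1\}$, and add the edges $1x$ with $x>c+1$ to each of its trees. The trees stay plane, because the added edges run outside the convex wedge at $1$ spanned by $2,\dots,c+1$. Let $Q_c$ be the sequence of extended inner trees.

In this path $p_1=1$. Indeed, $1\in L(c,c+1)$, and the open wedge at $c$ between the rays to $c+1$ and to $1$ is separated from $2,\dots,c-1$ by the line $1c$. So $Q_c$ starts at $T_c$, and one flip after its end we reach $T_{c+1}$. Hence
$$Q=(Q_2,Q_3,\dots,Q_{n-1},S_n)$$
is a walk from $S_1$ to $S_n$.

**Lemma 3.** *The walk $Q$ is a path. The edges that enter along it are the edges not incident with $1$, once each.*

*Proof.* Between $T_c$ and $T_{c+1}$, the entering edges join $c+1$ to $2,\dots,c$. The trees after $T_c$, up to and including $T_{c+1}$, are distinct by Lemma 2. In all of them the point $1$ has degree $n-c$, which determines $c$ and distinguishes them from $S_1$. ∎

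Every tree of $Q$ contains the edge $1n$, and no inner tree of $P(n,1)$ does. So $Q$ followed by $P(n,1)$ is a cycle. It is 1-rainbow by Lemmas 2 and 3.

## 4. Even $r$

In this section and the next, $n\ge6$. Let $W$ be a closed trail in the complete graph on $X$, that is, a closed walk that uses no edge twice. Replace each step $i\to j$ of $W$ by $P(i,j)$. This gives a closed walk in $G_X$, which meets $S_j$ at each *passage* $i\to j\to k$ of $W$ through $j$. We now remove the repeated stars.

Fix $j$. For $x\ne j$, let $x^+$ be the successor of $x$ in the counterclockwise cyclic order around $j$. Call $x$ *exceptional at $j$* if the counterclockwise angle at $j$ from $x$ to $x^+$ exceeds $\pi$. At most one point is exceptional at $j$. For every other $x$, the list $L(j,x)$ begins with $x^+$, so the first flip of $P(j,x)$ replaces $jx$ by $xx^+$.

At a passage $i\to j\to k$, keep $S_j$ if $i$ or $k$ is exceptional at $j$. Otherwise, since $P(i,j)$ is the reverse of $P(j,i)$, the walk reads
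$$S_j-ji+ii^+,\qquad S_j,\qquad S_j-jk+kk^+ .$$
In this case replace $S_j$ by the *detour*
$$D=S_j-ji-jk+ii^++kk^+ .$$

The graph $D$ is plane, since each new edge lies in its own empty wedge at $j$. The points $i$ and $k$ cannot each be the successor of the other, so following successors from either one leads to a neighbour of $j$. Thus $D$ is connected, and hence a spanning tree. The detour performs the same two flips in the opposite order.

**Lemma 4.** *The resulting closed walk $C(W)$ is a cycle. If $W$ passes through each point $s$ times, then $C(W)$ is $2s$-rainbow.*

*Proof.* By Lemma 2, an edge $xy$ enters once for each passage through $x$ and once for each passage through $y$. It remains to show that no tree repeats.

*Stars.* The star $S_j$ is kept at most once, because $W$ uses the edge from $j$ to its exceptional point at most once. No inner tree or detour is a star.

*Inner trees.* An inner tree of $P(i,j)$ has $\{i,j\}$ as its smaller colour class, so it determines its step of $W$.

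*Detours.* In $D$, the point $j$ has degree $n-3\ge3$. All other degrees are at most $2$, because $x\mapsto x^+$ is injective. So $D$ determines $j$ and its two non-neighbours $i,k$, and hence its passage.

Finally, suppose that $D$ is also an inner tree. The two degrees in its smaller colour class sum to $n-1\ge5$, so this class is $\{j,y\}$ with $y\in\{i,k\}$. As $j$ has degree $n-3$, the tree is $B_2$ of $P(j,y)$. In $B_2$ the path from $y$ to $j$ first visits $p_2$. In $D$ it first visits $y^+=p_1$, a contradiction. ∎

To choose $W$, recall Walecki's construction (see [5]). On $\mathbb Z_{n-1}\cup\{\infty\}$, take the Hamilton cycles
$$\infty,\ t,\ t+1,\ t-1,\ t+2,\ t-2,\ \dots,\ t+\lfloor n/2\rfloor,\ \infty\qquad\bigl(0\le t<\lfloor (n-1)/2\rfloor\bigr).$$
They are edge-disjoint: their edges at $\infty$ are distinct, and every other edge of cycle $t$ has endpoint sum $2t$ or $2t+1$.

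Identify the vertices with $X$ so that the first cycle is $n,1,2,\dots,n$. For $1\le s\le\lfloor (n-1)/2\rfloor$, let $W$ traverse the first $s$ cycles in turn, each from $n$ to $n$. Then $C(W)$ is a $2s$-rainbow cycle.

## 5. Odd $r$

Let $r=2s-1$ and take the same trail $W$. Before making the detours, replace the part
$$P(1,2),\ P(2,3),\ \dots,\ P(n-1,n)$$
of the walk by $Q$. Along the removed part, the edges at $1$ enter once and all other edges enter twice. By Lemma 3, the replacement lowers every count by exactly one.

Treat the stars at the remaining passages as before. The two ends of $Q$ cause no difficulty. The star at $n\to1\to2$ is kept, since $n$ is exceptional at $1$. The last block $Q_{n-1}$ consists precisely of the inner trees of $P(n-1,n)$.

Every edge now enters $r$ times. The walk consists of *old* trees left over from $C(W)$, which are distinct by Lemma 4, and the *new* trees of $Q_3,\dots,Q_{n-2}$, which are distinct by Lemma 3. We must show that no tree is both old and new.

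Call the edges $\{c,c+1\}$ of $W$ with $1\le c\le n-2$ *skipped*. In a new tree from $Q_c$, only $1$, $c$ and $c+1$ can have degree at least $3$. Moreover, $1$ has the same colour as $2$, and $c$ has the same colour as $c+1$. So every new tree has the following property.

> $(*)$ For every vertex $j$ of degree at least $3$, some $y$ has the same colour as $j$ and $jy$ is skipped.

No old tree satisfies $(*)$. Each has a vertex $j$ of degree at least $3$ whose colour class is $\{j\}$ (for a star), is $\{i,j\}$ (for an inner tree), or lies in $\{i,j,k\}$ (for a detour). Here $ji$ and $jk$ are the edges of the corresponding step or passage of $W$. They are not skipped, since all inner trees and detours belonging to skipped edges were removed.

This proves Theorem 1 for $n\ge6$.

## 6. Four and five points

It remains to treat $n=4$, $r=2$ and $n=5$, $r=2,3,4$. Given a labelling of $X$ by $\mathbb Z_n$, call the edges $\{i,i+1\}$ *sides* and the others *chords*.

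We can choose the labels so that no side is crossed by any edge. This is known [6], and the proof is short.

- In convex position, use the hull order.
- Suppose one point lies inside a convex quadrilateral. It lies in one of the four triangles cut out by the diagonals. Insert it into the hull order between the two hull vertices of that triangle.
- If the hull is a triangle, at most one pair of edges crosses. Indeed, a crossing must involve two interior points and the two hull vertices on the same side of the line through them. Label the crossing edges, if any, $02$ and $13$.

With such labels, a tree is plane whenever its chords share a vertex. This holds for all trees below.

**Four points.** Write $a=01$, $b=12$, $c=23$, $d=30$, $x=02$, $y=13$. Along the cycle
$$acd,\ acx,\ adx,\ abd,\ bdx,\ bcx,\ abc,\ acy,\ aby,\ bdy,\ bcd,\ cdy$$
the entering edges are $x,d,b,x,c,a,y,b,d,c,y,a$. So it is 2-rainbow.

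**Five points.** Consider the following path.

| Tree | Edges | Entering edge | Degrees of $0,\dots,4$ |
|---|---|---|---|
| $U_0$ | 01, 02, 03, 04 | | 41111 |
| $U_1$ | 01, 12, 03, 04 | 12 | 32111 |
| $U_2$ | 02, 12, 03, 04 | 02 | 31211 |
| $U_3$ | 23, 12, 03, 04 | 23 | 21221 |
| $U_4$ | 13, 12, 03, 04 | 13 | 22121 |
| $U_5$ | 13, 12, 34, 04 | 34 | 12122 |
| $U_6$ | 13, 12, 14, 04 | 14 | 13112 |
| $U_7$ | 13, 12, 01, 04 | 01 | 23111 |
| $U_8$ | 13, 12, 01, 14 | 14 | 14111 |

The shift $i\mapsto i+1$ maps $U_0$ to $U_8$. No two of $U_0,\dots,U_7$ are shifts of each other. The degrees show this except among $U_3,U_4,U_5$. Of these, only $U_4$ has two chords, and the shift that maps the chord of $U_3$ to that of $U_5$ maps $23$ to $01\notin U_5$. Also, no tree is fixed by a nonzero shift, since every edge orbit has five elements.

The five shifts of the path therefore join into a cycle. Four sides and four chords enter along the path, so this cycle is 4-rainbow.

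Omitting $U_1$ and $U_3$ leaves a path with entering edges $12,13,34,14,01,14$, which gives $r=3$. Omitting $U_5$ and $U_7$ as well leaves a path with entering edges $12,13,14,01$, which gives $r=2$. This completes the proof of Theorem 1. ∎

## 7. Triangulations

This section is independent of the others. A flip in a triangulation of a convex $n$-gon replaces one diagonal by another. A cycle of flips is $r$-rainbow if each diagonal enters $r$ times. As in [1], cycles are directed, so length two is allowed.

**Theorem 5** ([1, Theorem 1]). *There is a 1-rainbow cycle of triangulations for $n\ge4$, and a 2-rainbow cycle for $n\ge7$.*

Both walks below are known. The first is the bipartite belt of Fomin and Zelevinsky, used for this purpose in [2], and the second is from [1]. We contribute only the short arguments that they are cycles. These need neither the induction nor the separate check for $n=7$ used in [1].

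*Proof.* Label the vertices cyclically by $\mathbb Z_n$.

**The case $r=1$.** Let $E_s$ be the set of diagonals $ab$ with $a+b\equiv s$. These cut the polygon into at most two triangles and the quadrilaterals $a,a+1,b,b+1$ with $ab\in E_{s-1}$. The other diagonals of these quadrilaterals form $E_{s+1}$. Flipping each quadrilateral thus turns the triangulation $E_{s-1}\cup E_s$ into $E_s\cup E_{s+1}$. Doing this for $s=1,\dots,n$ gives a closed walk along which every diagonal enters once.

*Any such closed walk is a cycle.* Otherwise it splits into two nonempty closed walks based at one triangulation $T$. The first removes and restores some $e\in T$. As $e$ enters only once, it is present throughout the second. Likewise, some other $f\in T$ is present throughout the first. Join a vertex on the side of $e$ away from $f$ to a vertex on the side of $f$ away from $e$. This diagonal crosses both $e$ and $f$, so it never enters, a contradiction.

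**The case $r=2$.** Start with the fan at $i$, the triangulation whose diagonals all meet $i$. For $t=2,\dots,n-2$ in turn, replace $\{i,i+t\}$ by $\{i+1,i+t+1\}$. This reaches the fan at $i+1$, and each diagonal at $i+1$ enters once. Going around the polygon gives a closed walk along which every diagonal enters twice.

The vertices that meet no diagonal are $\{i-1,i+1\}$ in the fan at $i$. They are $\{i-1,i+2\}$ strictly between this fan and the next. For $n\ge7$, both $2$ and $3$ are less than $n/2$, so this pair determines $i$. The degree of $i$ then determines the position in the walk, so no triangulation repeats. ∎
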